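\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the weak compactness of Ricci shrinkers\\ via a circle warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li-Li-Wang that non-collapsed Ricci shrinkers subconverge smoothly away from a closed set of codimension four.
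The proof embeds each shrinker, without changing its distances, in a complete manifold of one higher dimension whose Ricci curvature is controlled.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^m,g)$ be a complete connected Riemannian manifold, $m\geq 4$, and let $f$ be a smooth function on $M$. The triple $(M,g,f)$ is called a Ricci shrinker if
\begin{align}
Rc+\Hess f=\frac12 g. \label{eqn:shrinker}
\end{align}
As usual, we fix the additive constant in $f$, and then define the entropy $\boldsymbol{\mu}$, by
\begin{align}
R+|\nabla f|^2=f, \qquad e^{\boldsymbol{\mu}}=(4\pi)^{-\frac m2}\int_M e^{-f}\,dv. \label{eqn:normal}
\end{align}
The base point $p$ is always a minimum point of $f$. The shrinkers $(M^m,p,g,f)$ with $\boldsymbol{\mu}\geq -A$ form the class $\cM_m(A)$.
The purpose of this paper is to simplify the proof of the following theorem of H. Li, Y. Li and B. Wang~\cite[Theorem 1.1]{LLW}. Its terminology is recalled in section~\ref{sec:pre}.

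\begin{theorem}[\textbf{Weak compactness}]
Every sequence of Ricci shrinkers $(M_i^m,p_i,g_i,f_i)$, with distance functions $d_i$, has a subsequence such that
\begin{align}
(M_i,p_i,d_i,f_i)\xrightarrow{\text{pointed-Gromov-Hausdorff}}(M_\infty,p_\infty,d_\infty,f_\infty). \label{eqn:GH}
\end{align}
Here $M_\infty$ is a complete length space and $f_\infty$ is Lipschitz on bounded sets. Write $M_\infty=\cR\cup\cS$ for the decomposition into regular and singular points.
If the sequence lies in $\cM_m(A)$, then the subsequence can be chosen so that the following hold.
\begin{itemize}
\item[(a).] $\cS$ is closed, and its Minkowski dimension is at most $m-4$.
\item[(b).] $\cR$ is a smooth $m$-manifold with a smooth metric $g_\infty$. On $\cR$, the function $f_\infty$ is smooth and $Rc(g_\infty)+\Hess_{g_\infty}f_\infty=\frac12 g_\infty$.
\item[(c).] The convergence \eqref{eqn:GH} holds in the pointed-$\hat C^\infty$-Cheeger-Gromov topology.
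\item[(d).] $\cR$ is dense, and the Riemannian distance of $(\cR,g_\infty)$ is the restriction of $d_\infty$.
\end{itemize}
\label{thm:main}
\end{theorem}

Positive Einstein manifolds are shrinkers, so part (a) contains the codimension four theorem of Cheeger-Naber~\cite{CN15} for such manifolds. The question is how to pass from that theory to shrinkers, for which no bound on $Rc$ is available. Three routes have been taken.

The first is the conformal change $e^{-\frac{2f}{m-2}}g$, which Z. Zhang~\cite{Zhang} applied to compact shrinkers. For non-compact shrinkers, Haslhofer-M\"uller~\cite{HM11,HM15} obtained the non-collapsed Gromov-Hausdorff limit, and orbifold compactness in dimension four. The conformal metric is then incomplete, and it has different geodesics from $g$. For this reason the proof in~\cite{LLW} makes a separate conformal change around each point, compares eight regularity radii, and builds maps between the various limit spaces.
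The second route rebuilds the Cheeger-Colding-Naber theory for the Bakry-\'Emery tensor, as in Wang-Zhu~\cite{WZ} and Zhang-Zhu~\cite{ZZ}, and then improves the regularity; see Guo-Phong-Song-Sturm~\cite{GPSS} and, for a recent regularity argument, Hsiao~\cite{Hsiao}.
The third uses the heat kernel of the associated Ricci flow and Bamler's theory~\cite{Bamler}; see Li-Wang~\cite{LW1,LW2}.

We instead leave $g$ unchanged and add one dimension. Put
\begin{align}
N\coloneqq M\times S^1, \qquad G\coloneqq g+e^{-2f}d\theta^2, \qquad S^1=\R/\Z. \label{eqn:G}
\end{align}
This manifold is complete, it contains $M$ as a totally geodesic hypersurface with the same distance function, and its total volume is $(4\pi)^{\frac m2}e^{\boldsymbol{\mu}}$. Moreover,
\begin{align*}
Rc(G)=\frac12 g-df\otimes df+\left(\frac m2-f\right)e^{-2f}d\theta^2 .
\end{align*}
No second derivative of $f$ appears, so $|Rc(G)|\leq \frac m2+f$.

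\begin{proof}[Outline of the proof of Theorem~\ref{thm:main}:]
The entropy bound is a lower bound for the volume of $N$, and half of this volume lies near the base point. Thus $N$ is non-collapsed, by the ordinary Bishop-Gromov inequality.
The harmonic radius of $N$ is constant on each circle, so it defines a Lipschitz function $\rho$ on $M$. The Cheeger-Naber estimate on $N$ says that $\{\rho\leq r\}$ has small volume.
Elliptic regularity gives smooth control of $(g,f)$ at scale $\rho$.
In the limit $\cS=\{\rho_\infty=0\}$, and (a), (b), (c) follow. Part (d) comes from the segment inequality on $N$.
\end{proof}

\begin{remark}
The proof uses one regularity radius and one limit space. It needs no logarithmic Sobolev inequality, no weighted comparison geometry and no pseudo-locality.
Apart from textbook material, we quote only the growth estimate of $f$ and three theorems on ordinary Ricci curvature, all stated in section~\ref{sec:pre}. No result of~\cite{LLW} is used.
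\end{remark}

\begin{remark}
The warped product is not new. Lott~\cite{Lott} used $M\times S^q$, $q\geq2$, with shrinking fibers to turn lower Bakry-\'Emery bounds into lower Ricci bounds; see also Charalambous-Lu~\cite{CL}. The circle case is familiar from the static vacuum equations (cf. Anderson~\cite{An00}).
What we add is the observation that, on a shrinker, a circle of fixed size gives a two-sided Ricci bound without collapsing, and that this suffices for Theorem~\ref{thm:main}.
The idea of bootstrapping the metric and the potential together, in harmonic coordinates of an auxiliary metric, is taken from~\cite[Section 4]{LLW}.
Lemma~\ref{lma:cutoff} uses the conformal cancellation of~\cite{Zhang}. The patching in section~\ref{sec:smooth} is the classical one (cf.~\cite[Chapter 11]{Petersen}), and Proposition~\ref{prn:distance} follows the reasoning of~\cite[Section 3]{CC00}.
\end{remark}

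\noindent\textbf{List of notations}
\begin{itemize}
\item $D$: a constant with $D\geq 10m$. We put $L=100D^2$.
\item $c,C$: positive constants depending only on $m$, $A$, $D$, unless other dependence is shown.
\item $\pi:N\to M$: the projection. The base point of $N$ is $o=(p,0)$.
\item $G_D$: a modification of $G$ far from $o$. Defined in Lemma~\ref{lma:cutoff}.
\item $\rho$: the regularity radius. Defined in \eqref{eqn:rho}.
\item $|E|$: the volume of $E$. A bound $|Rc(G)|\leq\Lambda$ means $-\Lambda G\leq Rc(G)\leq\Lambda G$.
\end{itemize}

Section~\ref{sec:pre} collects the quoted results. Sections~\ref{sec:warp} and~\ref{sec:regularity} prove the estimates for a single shrinker. Sections~\ref{sec:limit}, \ref{sec:smooth} and~\ref{sec:distance} pass to the limit and complete the proof. Section~\ref{sec:further} gives two more uses of the construction.

\section{Preliminaries}
\label{sec:pre}

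\begin{lemma}[Chen~\cite{Chen}; Cao-Zhou~\cite{CZ} and Lemma 2.1 of~\cite{HM11}]
On a Ricci shrinker, $R\geq0$, the function $f$ has a minimum point $p$, and
\begin{align}
\frac14\left(d(x,p)-5m\right)_+^2\leq f(x)\leq\frac14\left(d(x,p)+\sqrt{2m}\right)^2. \label{eqn:growth}
\end{align}
\end{lemma}

In particular, $0\leq f\leq L$ on $B(p,10D)$. From \eqref{eqn:normal} and the trace of \eqref{eqn:shrinker}, we get
\begin{align}
|\nabla f|^2\leq f, \qquad |\Delta f|\leq\frac m2+f, \qquad \Delta f-|\nabla f|^2=\frac m2-f. \label{eqn:basic}
\end{align}

In the next four statements, $(N^n,G)$ is any complete Riemannian manifold.

\begin{definition}[\textbf{Harmonic radius}, cf. Definition 2.9 of~\cite{CN15}]
For $z\in N$, let $r_h(z)$ be the supremum of the radii $r$ for which there is a diffeomorphism $\Phi$ from $B(0,r)\subset\R^n$ onto an open subset of $N$ such that $\Phi(0)=z$, the coordinate functions are harmonic, and
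\begin{align}
\sup|G_{ij}-\delta_{ij}|+r\sup|\partial G_{ij}|\leq10^{-3}. \label{eqn:harmonic}
\end{align}
The norms are the Euclidean tensor norms.
\end{definition}

\begin{theorem}[Anderson~\cite{An90}, Colding~\cite{Colding}; cf. Theorem 2.11 of~\cite{CN15}]
There is $\epsilon=\epsilon(n,v)>0$ such that $r_h(z)\geq1$ whenever $|Rc|\leq\epsilon$, $|B(z,1)|\geq v>0$, and $B(z,2)$ is $\epsilon$-close in the Gromov-Hausdorff distance to $B(0,2)\subset\R^n$.
\label{thm:eps}
\end{theorem}

\begin{theorem}[Cheeger-Naber, Theorem 1.8 and Remark 1.11 of~\cite{CN15}]
Suppose $|Rc|\leq\Lambda$ and $|B(z,T)|\geq v>0$. Then for $\sigma\in(0,1]$ and $r\in(0,1)$,
\begin{align*}
\left|\{z'\in B(z,T): r_h(z')\leq r\}\right|\leq C(n,\Lambda,T,v,\sigma)\,r^{4-\sigma}.
\end{align*}
\label{thm:CN}
\end{theorem}

In~\cite{CN15} this is stated for $\Lambda=n-1$ and $T=1$. The form above follows by scaling, volume comparison and covering.

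\begin{theorem}[\textbf{Segment inequality}, Theorem 2.11 of~\cite{CC96}]
Suppose $Rc\geq-\Lambda G$. Let $A_1,A_2\subset B(z,T)$ be open and let $u\geq0$ be a Borel function. Denote by $\gamma_{z_1z_2}$ the minimizing geodesic from $z_1$ to $z_2$, which is unique for almost every pair. Then
\begin{align*}
\int_{A_1\times A_2}\left(\int_{\gamma_{z_1z_2}}u\,ds\right)dz_1dz_2\leq C(n,\Lambda,T)\left(|A_1|+|A_2|\right)\int_{B(z,2T)}u\,dv.
\end{align*}
\label{thm:segment}
\end{theorem}

We now explain the terms in Theorem~\ref{thm:main}. We realize the convergence \eqref{eqn:GH} inside one metric space $Z$ which contains $M_\infty$ and all the $M_i$ isometrically. Thus $p_i\to p_\infty$, each $x\in M_\infty$ is a limit of points $x_i\in M_i$, and each bounded sequence $x_i\in M_i$ subconverges to a point of $M_\infty$. The convergence of $f_i$ means that $f_i(x_i)\to f_\infty(x)$ whenever $x_i\to x$.

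A tangent space at $x\in M_\infty$ is a pointed limit of $(M_\infty,x,r_k^{-1}d_\infty)$ with $r_k\to0$. The point $x$ is regular if its tangent spaces are all isometric to one Euclidean space $\R^l$, and singular otherwise. The bound on the Minkowski dimension means that, for each $\sigma>0$, each bounded part of $\cS$ is covered by $O(r^{4-m-\sigma})$ balls of radius $r$. We shall also prove the version in terms of volumes of tubes used in~\cite{LLW}.

\begin{definition}
The convergence \eqref{eqn:GH} holds in the pointed-$\hat C^\infty$-Cheeger-Gromov topology if each compact set $K\subset\cR$ has a neighborhood with smooth embeddings $\varphi_i$ into $M_i$, for large $i$, such that on $K$
\begin{align}
\varphi_i\to Id \ \text{ uniformly in } Z, \qquad \varphi_i^*g_i\xrightarrow{C^\infty}g_\infty, \qquad \varphi_i^*f_i\xrightarrow{C^\infty}f_\infty. \label{eqn:CG}
\end{align}
\label{dfn:CG}
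\end{definition}

By the first condition, the Gromov-Hausdorff approximations given by $Z$ remain approximations when they are redefined to equal $\varphi_i$ on $K$. This is the compatibility required in~\cite[Definition 7.1]{LLW}.

\section{Warped product with a circle}
\label{sec:warp}

From now on, $(N,G)$ is the manifold \eqref{eqn:G}. Functions on $M$ are also viewed as functions on $N$. Symbols without a subscript refer to $g$.

The projection $\pi$ is proper and $1$-Lipschitz, and $G$ restricts to $g$ on $M\times\{0\}$. Hence $N$ is complete and $x\mapsto(x,0)$ preserves distances. In particular, $M\times\{0\}$ is totally geodesic. Rotations of $S^1$ are isometries, each fiber has length at most $1$, and $dv_G=e^{-f}dv\,d\theta$.

For any smooth functions $\phi,w$ on $M$, the metric $G'=g+e^{-2\phi}d\theta^2$ satisfies (cf.~\cite[Proposition 9.106]{Besse})
\begin{align}
&Rc(G')=Rc+\Hess\phi-d\phi\otimes d\phi+\left(\Delta\phi-|\nabla\phi|^2\right)e^{-2\phi}d\theta^2, \label{eqn:warpRc}\\
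&\Hess_{G'}w=\Hess w-\langle\nabla\phi,\nabla w\rangle e^{-2\phi}d\theta^2, \qquad \Delta_{G'}\theta=0. \label{eqn:warpHess}
\end{align}
Taking $\phi=w=f$ and using \eqref{eqn:shrinker} and \eqref{eqn:basic}, we obtain a closed system for $(G,f,\theta)$:
\begin{subequations}\label{eqn:system}
\begin{align}
&Rc(G)=\frac12G-df\otimes df+\left(\frac{m-1}{2}-f\right)e^{-2f}d\theta\otimes d\theta,\\
&\Delta_Gf=\frac m2-f, \qquad \Delta_G\theta=0.
\end{align}
\end{subequations}

So $Rc(G)$ is uniformly bounded on bounded sets. The only purpose of the next lemma is to make this bound global, so that the theorems of section~\ref{sec:pre} apply exactly as stated.

\begin{lemma}
There is a complete metric $G_D$ on $N$ such that $G_D=G$ on $B(p,10D)\times S^1$, the projection $\pi$ is $1$-Lipschitz, and $|Rc(G_D)|\leq C(m,D)$ on all of $N$.
\label{lma:cutoff}
\end{lemma}

\begin{proof}
Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\leq0$ and $\chi(t)=t-1$ for $t\geq2$. Put
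\begin{align*}
w=\chi(f-L), \qquad \phi=f+(m-1)w, \qquad G'=g+e^{-2\phi}d\theta^2, \qquad G_D=e^{2w}G'.
\end{align*}
Then $G_D=G$ where $f\leq L$. Since $w\geq0$, the proper map $\pi$ is $1$-Lipschitz, so $G_D$ is complete. In dimension $m+1$, the formula for a conformal change~\cite[Theorem 1.159]{Besse} reads
\begin{align*}
Rc(G_D)=Rc(G')-(m-1)\left(\Hess_{G'}w-dw\otimes dw\right)-\left(\Delta_{G'}w+(m-1)|\nabla w|^2\right)G'.
\end{align*}
Insert \eqref{eqn:warpRc} and \eqref{eqn:warpHess}. As $Rc+\Hess\phi-(m-1)\Hess w=\frac12g$, we find
\begin{align*}
Rc(G_D)={}&\frac12g-d\phi\otimes d\phi+(m-1)\,dw\otimes dw\\
&+\left(\Delta\phi-|\nabla\phi|^2+(m-1)\langle\nabla\phi,\nabla w\rangle\right)e^{-2\phi}d\theta^2\\
&-\left(\Delta w-\langle\nabla\phi,\nabla w\rangle+(m-1)|\nabla w|^2\right)G'.
\end{align*}
Since $\chi'$ and $\chi''$ are bounded, \eqref{eqn:basic} bounds each term by $C(m)(1+f)$ with respect to $G'$. Finally $w\geq(f-L-1)_+$, whence
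\begin{align*}
|Rc(G_D)|\leq C(m)(1+f)e^{-2w}\leq C(m)(2+L). &\qedhere
\end{align*}
\end{proof}

A ball of radius at most $8D$ centered in $B(p,2D)\times S^1$ lies over $B(p,10D)$, so it is the same Riemannian ball for $G$ and for $G_D$. We use this without further mention.

\begin{lemma}[\textbf{Non-collapsing}]
Suppose $(M,p,g,f)\in\cM_m(A)$. For $z=(x,\theta)\in B(p,2D)\times S^1$ and $0<r\leq1$, we have
\begin{align}
c\,r^{m+1}\leq|B_G(z,r)|\leq C\,r^{m+1}, \qquad |B(x,r)|\geq c\,r^m. \label{eqn:volume}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:basic}, $\operatorname{div}(e^{-f}\nabla f)=(\frac m2-f)e^{-f}$. For each regular value $t>m$, the divergence theorem on the compact set $\{f\leq t\}$ gives
\begin{align*}
0\leq\int_{\{f\leq t\}}\left(\frac m2-f\right)e^{-f}dv\leq\frac m2\int_{\{f\leq m\}}e^{-f}dv-\frac m2\int_{\{m<f\leq t\}}e^{-f}dv.
\end{align*}
Letting $t\to\infty$, we see that $\{f\leq m\}\times S^1$ carries at least half of the volume of $N$. By \eqref{eqn:growth}, this set lies in $B(p,7m)\times S^1\subset B_G(z,4D)$. Therefore
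\begin{align*}
|B_G(z,4D)|\geq\frac12(4\pi)^{\frac m2}e^{-A}.
\end{align*}
The Bishop-Gromov inequality for $G_D$ now gives the two bounds for $|B_G(z,r)|$.
Since $|d\theta|_G=e^f\leq e^L$ on $B_G(z,r)$, this ball lies in the product of $B(x,r)$ with an arc of $\theta$-length at most $2e^Lr$. Thus $|B_G(z,r)|\leq2e^Lr\,|B(x,r)|$, which gives the last bound.
\end{proof}

\section{A local regularity estimate}
\label{sec:regularity}

The harmonic radius of $(N,G)$ does not depend on $\theta$. We define a positive function on $M$ by
\begin{align}
\rho(x)\coloneqq\min\{r_h(x,0),1\}. \label{eqn:rho}
\end{align}
It depends only on the metric on $B_G((x,0),2)$. For $x\in B(p,2D)$, it can therefore be computed with $G_D$.

\begin{lemma}[\textbf{Density estimate}]
The function $\rho$ is $2$-Lipschitz. If $(M,p,g,f)\in\cM_m(A)$, then for $\sigma\in(0,1]$ and $r\in(0,1)$,
\begin{align}
\left|\{\rho\leq r\}\cap B(p,2D)\right|\leq C(m,A,D,\sigma)\,r^{4-\sigma}. \label{eqn:density}
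\end{align}
\label{lma:density}
\end{lemma}

\begin{proof}
Let $\Phi$ be a chart of radius $r$ at $z$ satisfying \eqref{eqn:harmonic}. If $s=d_G(z,z')<r/2$, then $z'=\Phi(\xi)$ with $|\xi|\leq2s$, and $\Phi(\xi+\cdot)$ is such a chart of radius $r-2s$ at $z'$. So $r_h(z')\geq r-2s$, which is also trivially true for $s\geq r/2$. Hence $\rho$ is $2$-Lipschitz.

Let $E$ be the set in \eqref{eqn:density}. Then $E\times S^1\subset B_G(o,3D)$, it has volume at least $e^{-L}|E|$, and $r_h\leq r$ on it. By Lemma~\ref{lma:cutoff} and \eqref{eqn:volume}, Theorem~\ref{thm:CN} applies to $G_D$ and gives \eqref{eqn:density}.
\end{proof}

\begin{proposition}
There is $c=c(m,D)>0$ such that for each $x\in B(p,2D)$, the map $\exp_x$ is a diffeomorphism from $B(0,c\rho(x))$ onto $B(x,c\rho(x))$. On this ball, $h=\exp_x^*g$ and $F=f\circ\exp_x$ satisfy, in orthonormal coordinates,
\begin{align}
\frac14\delta_{ij}\leq h_{ij}\leq4\delta_{ij}, \qquad \rho(x)^k\left(|\partial^kh|+|\partial^kF|\right)\leq C(m,D,k), \quad \forall\;k\geq0. \label{eqn:chart}
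\end{align}
\label{prn:chart}
\end{proposition}

\begin{proof}
Put $r=\rho(x)/2$ and take a chart of radius $r$ at $(x,0)$ satisfying \eqref{eqn:harmonic}. After dilation, it is a harmonic chart for $\hat G=r^{-2}G$ defined on $B(0,1)\subset\R^{m+1}$. Lift $\theta$ to a real function on this ball vanishing at $0$, and put $\tau=\theta/r$. Then
\begin{align*}
0\leq f\leq L, \qquad |df|_{\hat G}\leq\sqrt L, \qquad |d\tau|_{\hat G}=e^f\leq e^L.
\end{align*}
Together with \eqref{eqn:harmonic}, this bounds $U=(\hat G_{ij},f,\tau)$ in $C^1(B(0,1))$.

In harmonic coordinates we have $\Delta_{\hat G}=\hat G^{kl}\partial_k\partial_l$ on functions, and
$Rc(\hat G)_{ij}=-\frac12\hat G^{kl}\partial_k\partial_l\hat G_{ij}+Q_{ij}(\hat G,\partial\hat G)$
for a universal smooth function $Q$ (cf.~\cite{DK}). Hence \eqref{eqn:system} becomes
\begin{align*}
&\hat G^{kl}\partial_k\partial_l\hat G_{ij}=2Q_{ij}(\hat G,\partial\hat G)-r^2\hat G_{ij}+2\partial_if\,\partial_jf-r^2(m-1-2f)e^{-2f}\partial_i\tau\,\partial_j\tau,\\
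&\hat G^{kl}\partial_k\partial_lf=r^2\left(\frac m2-f\right), \qquad \hat G^{kl}\partial_k\partial_l\tau=0.
\end{align*}
The right hand sides are smooth functions of $(r,U,\partial U)$, so they are bounded. The interior $W^{2,q}$ estimate and the Sobolev embedding bound $U$ in $C^{1,\frac12}$ on a smaller ball. If $U$ is bounded in $C^{k,\frac12}$ with $k\geq1$, then the right hand sides are bounded in $C^{k-1,\frac12}$, and the Schauder estimate bounds $U$ in $C^{k+1,\frac12}$ on a slightly smaller ball (cf.~\cite[Chapters 6 and 9]{GT}). Therefore
\begin{align}
\|U\|_{C^k(B(0,1/2))}\leq C(m,D,k), \quad \forall\;k. \label{eqn:Ck}
\end{align}

By \eqref{eqn:Ck}, the geodesic equation and the inverse function theorem, the exponential map of $\hat G$ at the origin embeds a ball of definite radius, with bounds on all derivatives. On a smaller ball of definite radius, the pulled-back metric lies between $\frac14\delta_{ij}$ and $4\delta_{ij}$. As $M\times\{0\}$ is totally geodesic, $\exp_x$ is the restriction to $T_xM$ of the exponential map of $N$. Scaling back proves the proposition.
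\end{proof}

\section{Regularity of the limit space}
\label{sec:limit}

Let $(M_i,p_i,g_i,f_i)$ be a sequence of Ricci shrinkers. The associated objects are denoted by $N_i$, $o_i$ and $\rho_i$. We omit the index from $G$ and $G_D$.

\begin{proposition}
Along a subsequence, \eqref{eqn:GH} holds, and $\rho_i$ converges to a $2$-Lipschitz function $\rho_\infty\geq0$ on $M_\infty$.
\label{prn:GH}
\end{proposition}

\begin{proof}
By the Bishop-Gromov inequality for $G_D$, the ball $B_G(o_i,D)$ is covered by $C(m,D,r)$ balls of radius $r$. Their projections cover $B(p_i,D)$. So Gromov's compactness theorem gives a limit $M_\infty$, which is a proper length space. The functions $\sqrt{f_i}$ are $\frac12$-Lipschitz by \eqref{eqn:basic}, and $f_i(p_i)\leq\frac m2$. The functions $\rho_i\leq1$ are $2$-Lipschitz. The Arzel\`a-Ascoli theorem gives the limits $f_\infty$ and $\rho_\infty$.
\end{proof}

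From now on the sequence lies in $\cM_m(A)$. Define the open set
\begin{align*}
\Omega\coloneqq\{x\in M_\infty:\rho_\infty(x)>0\}.
\end{align*}

\begin{proposition}
The set $\Omega$ is a smooth $m$-manifold with a smooth metric $g_\infty$, whose distance function agrees locally with $d_\infty$. On $\Omega$, the function $f_\infty$ is smooth and $(g_\infty,f_\infty)$ satisfies \eqref{eqn:shrinker}.
\label{prn:manifold}
\end{proposition}

\begin{proof}
\textit{Step 1. Construction of charts.}

For $x\in\Omega$, choose $x_i\to x$. By Proposition~\ref{prn:chart}, there is $s\in(0,\rho_\infty(x)/2)$ such that, for large $i$, the map
\begin{align*}
E_i\coloneqq\exp_{x_i}:B(0,3s)\to B(x_i,3s)
\end{align*}
is a $2$-Lipschitz diffeomorphism, and $h_i=E_i^*g_i$ and $F_i=f_i\circ E_i$ satisfy \eqref{eqn:chart}. The ball $V=B(x,s)$ lies in $\Omega$. Countably many such balls $V_\alpha$ cover $\Omega$. After passing to a diagonal subsequence, for each of them we have $E_i\to E$ uniformly in $Z$, and $(h_i,F_i)\to(h,F)$ in every $C^k$ norm.

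For $\xi,\xi'\in B(0,s)$, a minimizing geodesic from $E_i(\xi)$ to $E_i(\xi')$ stays in $B(x_i,3s)$. So $d_i(E_i(\xi),E_i(\xi'))=d_{h_i}(\xi,\xi')$. In the limit,
\begin{align}
d_\infty(E(\xi),E(\xi'))=d_h(\xi,\xi'), \qquad d_\infty(x,E(\xi))=|\xi|. \label{eqn:isometry}
\end{align}
Each $y\in V$ is a limit of points $E_i(\xi_i)$ with $|\xi_i|\to d_\infty(x,y)<s$, so $y\in E(B(0,s))$. Thus $E:B(0,s)\to V$ is an isometry for $d_h$ and $d_\infty$. Clearly $F=f_\infty\circ E$, and the pair $(h,F)$ satisfies \eqref{eqn:shrinker}.

\textit{Step 2. The transition maps converge smoothly.}

On each compact subset of $(E^\alpha)^{-1}(V_\alpha\cap V_\beta)$, the maps $T_i=(E_i^\beta)^{-1}\circ E_i^\alpha$ are defined for large $i$. They converge uniformly to $T=(E^\beta)^{-1}\circ E^\alpha$, because $E^\beta$ is injective on its chart. Since $T_i^*h_i^\beta=h_i^\alpha$, their first derivatives are bounded. The transformation law of the Christoffel symbols,
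\begin{align*}
\partial^2T_i=\Gamma(h_i^\alpha)*\partial T_i-\left(\Gamma(h_i^\beta)\circ T_i\right)*\partial T_i*\partial T_i,
\end{align*}
then bounds all higher derivatives inductively. Hence $T_i\to T$ smoothly, and $T^*h^\beta=h^\alpha$. So the charts $E^\alpha$ form a smooth atlas, and the $h^\alpha$ define a metric $g_\infty$. By \eqref{eqn:isometry}, its distance agrees locally with $d_\infty$.
\end{proof}

\begin{proposition}
We have $\cR=\Omega$, that is, $\cS=\{\rho_\infty=0\}$.
\label{prn:regular}
\end{proposition}

\begin{proof}
Proposition~\ref{prn:manifold} gives $\Omega\subset\cR$. Conversely, suppose that $(M_\infty,x,r_k^{-1}d_\infty)\to\R^l$ for some $r_k\to0$. Take $D$ with $x\in B(p_\infty,D)$, and take $x_i\to x$. Choose indices $i_k$ growing so fast that, writing $k$ for $i_k$,
\begin{align}
(M_k,x_k,r_k^{-1}d_k)\to\R^l, \qquad \rho_k(x_k)\leq\rho_\infty(x)+\frac{r_k}{2}. \label{eqn:diagonal}
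\end{align}
For fixed $T$ and large $k$, we have $|f_k-f_k(x_k)|\leq\sqrt L\,Tr_k$ on $B(x_k,Tr_k)$. Over this ball, $r_k^{-2}G$ is therefore $(1+o(1))$-bi-Lipschitz to the product of $r_k^{-2}g_k$ with a circle of length $r_k^{-1}e^{-f_k(x_k)}$. This length tends to infinity, so
\begin{align*}
\left(N_k,(x_k,0),r_k^{-2}G_D\right)\xrightarrow{\text{pointed-Gromov-Hausdorff}}\R^{l+1}.
\end{align*}
By \eqref{eqn:volume}, a maximal $s$-separated subset of the unit ball of these spaces has cardinality comparable to $s^{-m-1}$, uniformly in $k$ and $s\in(0,1)$. Hence $l=m$. The rescaled metrics are uniformly non-collapsed and satisfy $|Rc|\leq Cr_k^2$. So Theorem~\ref{thm:eps} gives $\rho_k(x_k)\geq r_k$ for large $k$. By \eqref{eqn:diagonal}, $\rho_\infty(x)\geq r_k/2>0$.
\end{proof}

\section{Smooth convergence}
\label{sec:smooth}

\begin{proposition}
Each compact set $K\subset\cR$ has a neighborhood with embeddings $\varphi_i$ satisfying \eqref{eqn:CG}.
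\label{prn:smooth}
\end{proposition}

\begin{proof}
Let $W\subset\cR$ be open. Call a sequence of smooth maps $\varphi_i:W\to M_i$ admissible if, for each $\alpha$ and on each compact subset of $(E^\alpha)^{-1}(W\cap V_\alpha)$, the maps $(E_i^\alpha)^{-1}\circ\varphi_i\circ E^\alpha$ are defined for large $i$ and converge smoothly to the identity. Since the transition maps converge smoothly, it suffices to check this in one chart around each point. An admissible sequence satisfies \eqref{eqn:CG} on compact subsets of $W$.

\textit{Step 1. Each compact set $K\subset V_1\cup\dots\cup V_\alpha$ has a neighborhood carrying an admissible sequence.}

We use induction on $\alpha$. For $\alpha=1$, take $E_i^1\circ(E^1)^{-1}$. For $\alpha>1$, the induction hypothesis gives an admissible sequence $\varphi_i$ on a neighborhood $W$ of $K\setminus V_\alpha$. The compact set $K\setminus W$ lies in $V_\alpha$. Choose $\eta\in C_c^\infty(V_\alpha)$ with $0\leq\eta\leq1$ and $\eta=1$ on an open set $O\supset K\setminus W$. Choose an open set $W'$ with $K\subset W'\Subset W\cup O$. On $W'$, define
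\begin{align*}
\varphi_i'\coloneqq
\begin{cases}
E_i^\alpha\left(\eta\,(E^\alpha)^{-1}+(1-\eta)\,(E_i^\alpha)^{-1}\circ\varphi_i\right) & \text{on } \supp\eta,\\
\varphi_i & \text{elsewhere},
\end{cases}
\end{align*}
where the second summand is read as zero on $O$. The set $(\overline{W'}\cap\supp\eta)\setminus O$ is compact in $W\cap V_\alpha$. For large $i$, the first formula therefore makes sense on a fixed neighborhood of this set, and it gives $\varphi_i$ where $\eta=0$. So $\varphi_i'$ is smooth. In the chart $\alpha$, it interpolates between the identity and a map converging smoothly to the identity. Hence it is admissible.

\textit{Step 2. An admissible sequence on $W$ embeds each open set $W''\Subset W$ for large $i$.}

The maps are immersions on $\overline{W''}$ for large $i$, since $\varphi_i^*g_i\to g_\infty$. Suppose that $\varphi_i(y_i)=\varphi_i(y_i')$ along a subsequence, with $y_i\neq y_i'$ in $\overline{W''}$. Since $\varphi_i\to Id$ uniformly in $Z$, we may assume that $y_i$ and $y_i'$ converge to the same point. On a small convex coordinate ball around this point, $\varphi_i$ is $C^1$-close to the identity, hence injective. This is a contradiction.
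\end{proof}

\section{Estimates of the singular set and the distance}
\label{sec:distance}

\begin{proposition}
For $\sigma\in(0,1]$ and $r\in(0,\frac13)$, the set $\cS\cap B(p_\infty,D)$ is covered by $Cr^{4-m-\sigma}$ balls of radius $3r$. If $\cS_r$ is the $r$-neighborhood of $\cS$, then
\begin{align}
\left|\cS_r\cap\cR\cap B(p_\infty,D)\right|\leq Cr^{4-\sigma}. \label{eqn:tube}
\end{align}
Here $C=C(m,A,D,\sigma)$. Moreover, $\cR$ is dense.
\label{prn:codim}
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_k\in\cS\cap B(p_\infty,D)$ be a maximal family with mutual distances at least $3r$, and choose $M_i\ni y_{j,i}\to y_j$. For large $i$ we have $\rho_i(y_{j,i})<r$. The balls $B(y_{j,i},r)$ are then disjoint subsets of $\{\rho_i\leq3r\}\cap B(p_i,2D)$. By \eqref{eqn:volume} and \eqref{eqn:density},
\begin{align*}
k\,c\,r^m\leq Cr^{4-\sigma}.
\end{align*}
By maximality, the balls $B(y_j,3r)$ cover $\cS\cap B(p_\infty,D)$.

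On $\cS_r$ we have $\rho_\infty<2r$. So for large $i$, the embedding $\varphi_i$ sends any given compact subset of $\cS_r\cap\cR\cap B(p_\infty,D)$ into $\{\rho_i\leq3r\}\cap B(p_i,2D)$. Thus \eqref{eqn:density} implies \eqref{eqn:tube}.

Finally, suppose that $B(x,2s)\subset\cS$ with $s<1$, and let $x_i\to x$. Then $\rho_i\to0$ uniformly on $B(x_i,s)$. So $|B(x_i,s)|\to0$ by \eqref{eqn:density}, which contradicts \eqref{eqn:volume}.
\end{proof}

\begin{proposition}
For all $x,y\in\cR$, we have $d_{g_\infty}(x,y)=d_\infty(x,y)$.
\label{prn:distance}
\end{proposition}

\begin{proof}
The two distances agree locally on $\cR$, so they give the same length to each curve in $\cR$. In particular $d_\infty\leq d_{g_\infty}$.

Let $x\neq y$ and $\ell=d_\infty(x,y)$. Take $0<\delta<\min\{1,\ell\}/4$ so small that the two distances from $x$ agree on $\overline{B(x,\delta)}\subset\cR$, and likewise at $y$. Choose $D$ with $x,y\in B(p_\infty,D-1)$, and choose $x_i\to x$ and $y_i\to y$. For $0<r<\delta$, apply Theorem~\ref{thm:segment} on $(N_i,G_D)$ with $z=o_i$, $T=D$ and
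\begin{align*}
A_1=B_G((x_i,0),\delta), \qquad A_2=B_G((y_i,0),\delta), \qquad u=\mathbf{1}_{\{\rho_i\leq3r\}}.
\end{align*}
By \eqref{eqn:volume}, and \eqref{eqn:density} with $\sigma=1$, there is a minimizing geodesic $\gamma_i\subset B_G(o_i,2D)$ from $A_1$ to $A_2$ with
\begin{align*}
\int_{\gamma_i}u\,ds\leq C\delta^{-m-1}r^3.
\end{align*}
Fix $r$, independently of $i$, so small that the right hand side is less than $r$.

The length of $\gamma_i$ differs from $d_i(x_i,y_i)$ by at most $2\delta$, so it exceeds $2r$ for large $i$. If $\rho_i\leq r$ at some point of $\gamma_i$, then $\rho_i\leq3r$ on a subarc of length $r$, and so $\int_{\gamma_i}u\,ds\geq r$. This is impossible. Hence $\rho_i>r$ along $\gamma_i$.

The curves $\pi\circ\gamma_i$ therefore subconverge to a curve in $\{\rho_\infty\geq r\}\subset\cR$. It joins $\overline{B(x,\delta)}$ to $\overline{B(y,\delta)}$ and has length at most $\ell+2\delta$. Thus $d_{g_\infty}(x,y)\leq\ell+4\delta$. Let $\delta\to0$.
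\end{proof}

Since $\cR$ is dense, $M_\infty$ is the metric completion of $(\cR,g_\infty)$. Singular end points can also be reached by curves: approach them by sequences of regular points with arbitrarily small total length, and join consecutive points by Proposition~\ref{prn:distance}. So for all $x,y\in M_\infty$, the distance $d_\infty(x,y)$ is the infimum of the lengths of curves from $x$ to $y$ whose interior is smooth and lies in $\cR$.

\begin{proof}[Proof of Theorem~\ref{thm:main}:]
The convergence \eqref{eqn:GH} is Proposition~\ref{prn:GH}. Propositions~\ref{prn:manifold} and~\ref{prn:regular} give (b) and show that $\cS$ is closed. Proposition~\ref{prn:codim} gives the rest of (a). Part (c) is Proposition~\ref{prn:smooth}, and (d) follows from Propositions~\ref{prn:codim} and~\ref{prn:distance}.
\end{proof}

\section{Further discussion}
\label{sec:further}

The embedding $M\subset N$ preserves minimizing geodesics, which a conformal change does not. This also gives a quick proof of the regular-convexity theorem of Huang-Li-Wang~\cite[Theorem 1.1]{HLW}, originally obtained by redeveloping the estimates of Colding-Naber for weighted manifolds.

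\begin{corollary}
In the non-collapsed case of Theorem~\ref{thm:main}, let $\gamma\subset M_\infty$ be a limit of minimizing geodesic segments $\gamma_i\subset M_i$. If $\gamma$ meets $\cR$, then its interior lies in $\cR$.
\end{corollary}

\begin{proof}
Choose $D$ with $\gamma_i\subset B(p_i,D)$. Since $\pi$ is $1$-Lipschitz, the curves $\gamma_i\times\{0\}$ are minimizing in $(N_i,G_D)$. These manifolds are non-collapsed and have uniformly bounded Ricci curvature. Pass to a limit $Y$, and let $\tilde\gamma\subset Y$ be the limit of $\gamma_i\times\{0\}$.

The point $\tilde\gamma(t)$ is regular in $Y$ exactly when $\rho_\infty(\gamma(t))>0$. Indeed, one direction is Theorem~\ref{thm:eps}, and the other follows from \eqref{eqn:Ck}. Colding-Naber~\cite[Theorem 1.5]{CoNa} proved that in a non-collapsed limit with two-sided Ricci bounds, a limit geodesic containing one regular point has regular interior. Apply this to $\tilde\gamma$ and use Proposition~\ref{prn:regular}.
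\end{proof}

Curvature estimates descend in the same way. Jiang-Naber~\cite{JN} proved that $\int_{B(z,1)}|Rm|^2\leq C(n,v)$ on any complete $n$-manifold with $|Rc|\leq n-1$ and $|B(z,1)|\geq v$. Apply this to a rescaling of $G_D$. The Gauss equation gives $|Rm(g)|\leq|Rm(G)|$, so
\begin{align*}
\int_{B(p,D)}|Rm|^2e^{-f}\,dv\leq C(m,A,D)
\end{align*}
on $\cM_m(A)$. This recovers the local form of an estimate of Li-Wang~\cite{LW1}.

\begin{thebibliography}{99}
\small

\bibitem{An90} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem{An00} M. T. Anderson, \emph{On the structure of solutions to the static vacuum Einstein equations}, Ann. Henri Poincar\'e 1 (2000), 995--1042.

\bibitem{Bamler} R. H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

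\bibitem{CZ} H.-D. Cao, D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem{CL} N. Charalambous, Z. Lu, \emph{Heat kernel estimates and the essential spectrum on weighted manifolds}, arXiv:1304.3220.

\bibitem{CC96} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CC00} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. II}, J. Differential Geom. 54 (2000), 13--35.

\bibitem{CN15} J. Cheeger, A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{Colding} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.

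\bibitem{CoNa} T. H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012), 1173--1229.

\bibitem{DK} D. DeTurck, J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GPSS} B. Guo, D. H. Phong, J. Song, J. Sturm, \emph{Compactness of K\"ahler-Ricci solitons on Fano manifolds}, arXiv:1805.03084.

\bibitem{HM11} R. Haslhofer, R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{HM15} R. Haslhofer, R. M\"uller, \emph{A note on the compactness theorem for 4d Ricci shrinkers}, Proc. Amer. Math. Soc. 143 (2015), 4433--4437.

\bibitem{Hsiao} M. Hsiao, \emph{Steady soliton with $\mathcal{L}^1$ decay curvature}, arXiv:2604.20224.

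\bibitem{HLW} S. Huang, Y. Li, B. Wang, \emph{On the regular-convexity of Ricci shrinker limit spaces}, J. Reine Angew. Math. 771 (2021), 99--136.

\bibitem{JN} W. Jiang, A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021), 107--222.

\bibitem{LLW} H. Li, Y. Li, B. Wang, \emph{On the structure of Ricci shrinkers}, J. Funct. Anal. 280 (2021), 108955; arXiv:1809.04049.

\bibitem{LW1} Y. Li, B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020), 194.

\bibitem{LW2} Y. Li, B. Wang, \emph{Heat kernel on Ricci shrinkers (II)}, arXiv:2301.08430.

\bibitem{Lott} J. Lott, \emph{Some geometric properties of the Bakry-\'Emery-Ricci tensor}, Comment. Math. Helv. 78 (2003), 865--883.

\bibitem{Petersen} P. Petersen, \emph{Riemannian geometry}, third edition, Springer, 2016.

\bibitem{WZ} F. Wang, X. Zhu, \emph{Structure of spaces with Bakry-\'Emery Ricci curvature bounded below}, arXiv:1304.4490.

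\bibitem{ZZ} Q. S. Zhang, M. Zhu, \emph{Bounds on harmonic radius and limits of manifolds with bounded Bakry-\'Emery Ricci curvature}, arXiv:1705.10071.

\bibitem{Zhang} Z. Zhang, \emph{Degeneration of shrinking Ricci solitons}, Int. Math. Res. Not. (2010), 4137--4158.

\end{thebibliography}

\end{document}
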